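\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\title[Kernels, frames and approximation on conic domains]
{Localized kernels, frames and best approximation on conic domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the main results of Y.~Xu on the conic surface and the solid
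cone. These results say that smoothly truncated kernels of orthogonal polynomials are highly localized,
that they generate localized tight frames, and that best polynomial approximation is
characterized by a $K$-functional and by an equivalent modulus of smoothness. The addition
formula is used only to obtain bounds in $L^1$. Bernstein's inequality, applied on closed curves along which
polynomials become trigonometric polynomials, turns these into pointwise and Lipschitz
bounds. The same inequality yields positive cubature rules for all doubling weights. The modulus of smoothness is handled by a Landau--Kolmogorov inequality for contractions.
On the solid cone, the Lipschitz bound and the inverse estimate are obtained for all $\mu\ge0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Approximation theory on the cone, as developed by Xu \cite{X21}, rests on the rapid decay of
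certain kernels built from orthogonal polynomials. This paper derives that decay, and the
theorems on frames and approximation that go with it, by a short argument. The three subsections below
contain the background, the theorem with an outline of its proof, and the plan of the paper.

\subsection{Background}
Let $\Omega$ be a compact set in a Euclidean space, and let $\Pi_n$ be the space of restrictions to
$\Omega$ of polynomials of degree at most $n$. For a probability measure $\sw$ with support
$\Omega$, let $\proj_k$ be the orthogonal projection of $L^2(\sw)$ onto $\Pi_k\ominus\Pi_{k-1}$,
and let $P_k(\sw;x,y)$ be its kernel. A cut-off function $\wh a\ge0$ in $C^\infty[0,\infty)$ is
\emph{admissible} if it is of one of two types:
\begin{enumerate}
\item[(a)] $\wh a$ is supported in $[0,2]$ and equals $1$ on $[0,1]$;
\item[(b)] $\wh a$ is supported in $[\frac12,2]$.
\end{enumerate}
The kernels to be studied are
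\[
  L_n(\sw;x,y)=\sum_{k\ge0}\wh a\Big(\frac kn\Big)P_k(\sw;x,y),\qquad n=1,2,\ldots.
\]
On the sphere, the interval and the ball, their localization and the frames they generate are studied in
\cite{BD,NPW,PX1,PX2}. The characterization of best approximation on the sphere goes from
\cite{BBP} to \cite{Rus}, and \cite{X05} extends it to weighted spaces; see also \cite{DaiX}.

Throughout, $d\ge2$, $\gamma\ge-\frac12$ and $\mu\ge0$. The two conic domains, with their
probability measures $\varpi$ and an attached parameter $\lambda$, are as follows.
\begin{enumerate}
\item The \emph{conic surface} $\VV_0^{d+1}=\{(x,t)\in\RR^d\times[0,1]:\|x\|=t\}$. Here $\varpi$
is proportional to $t^{-1}(1-t)^\gamma$ times the surface measure, and $\lambda=\gamma+d-1$.
\item The \emph{solid cone} $\VV^{d+1}=\{(x,t)\in\RR^d\times[0,1]:\|x\|\le t\}$. Here $\varpi$ is
proportional to $(t^2-\|x\|^2)^{\mu-\frac12}(1-t)^\gamma\dd x\dd t$, and $\lambda=2\mu+\gamma+d$.
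\end{enumerate}
For points $\xb=(x,t)$ and $\yb=(y,s)$ of either domain, $\sd(\xb,\yb)\in[0,\frac\pi2]$ is defined by
\begin{equation}\label{eq:dist}
 \cos\sd(\xb,\yb)=\sqrt{\tfrac12\Big(ts+\la x,y\ra+\sqrt{t^2-\|x\|^2}\sqrt{s^2-\|y\|^2}\Big)}
   +\sqrt{1-t}\sqrt{1-s}.
\end{equation}

An addition formula for $P_k(\varpi;\cdot,\cdot)$ on both domains was found in \cite{X20}. In
\cite{X21} the localization is obtained by inserting pointwise estimates for Jacobi kernels into this
formula and estimating the resulting double and triple integrals, once for the kernel and again for
its increments. The frames then need the Hardy--Littlewood maximal function, fast decaying polynomials and
Christoffel functions. The modulus of smoothness needs Ces\`aro means and estimates for high order
differences of Jacobi polynomials. One of the hypotheses of that framework was later shown to be automatic
\cite{X24}. The kernel estimates are also the basis of \cite{GX,X22}. Sharp heat kernel bounds on
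conic domains are proved in \cite{HK}, and a general theory of frames generated by heat kernels is
in \cite{CKP}; we use neither.

\subsection{New contributions}
We first fix the notation needed for the statement. If $\sd$ is a distance on $\Omega$ with open balls $B(x,r)$, a
\emph{doubling weight} is a probability measure $\sw$ such that
$0<\sw(B(x,2r))\le c\,\sw(B(x,r))$ for all $x\in\Omega$ and $r>0$. We write
\[
   \rho_n(x,y)=1+n\,\sd(x,y),\qquad V_n(x)=\sw\big(B(x,n^{-1})\big),
\]
where $\sw$ is the weight under discussion. A set $\Xi\subset\Omega$ is \emph{maximal
$\ve$-separated} if its points are at least $\ve$ apart and every point of $\Omega$ is within
distance $\ve$ of one of them.

For $1\le p\le\infty$, let $\mathcal X$ be $L^p(\varpi)$, or $C(\Omega)$ when $p=\infty$, with norm
$\|\cdot\|$. An operator $M$ has \emph{multiplier} $m_k$ if $\proj_kMf=m_k\proj_kf$ for all $k$.
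Let $R_k=P_k^{(\alpha,\beta)}/P_k^{(\alpha,\beta)}(1)$ be the normalized Jacobi polynomials. On the
conic domains $(\alpha,\beta)=(\lambda-\frac12,-\frac12)$, so that $\lambda=\alpha+\beta+1$.
Define $A^{r/2}$ and $S_\theta$ by the multipliers
\[
   A^{r/2}:\ \big(k(k+\lambda)\big)^{r/2},\qquad\qquad S_\theta:\ R_k(\cos\theta).
\]
By \cite[Theorems 3.2 and 7.2]{X20}, $-A$ is the second order differential operator used in
\cite{X21}. For $r>0$ and $f\in\mathcal X$, put
\begin{gather*}
 E_n(f)=\inf_{g\in\Pi_n}\|f-g\|,\qquad
 \omega_r(f,t)=\sup_{0<\theta\le t}\big\|(I-S_\theta)^{r/2}f\big\|,\\
 K_r(f,t)=\inf\big\{\|f-g\|+t^r\|A^{r/2}g\| : g\in\mathcal X,\ A^{r/2}g\in\mathcal X\big\}.
\end{gather*}

\begin{thm}\label{thm:main}
On either conic domain, $\sd$ is a distance and $\varpi$ is a doubling weight. For $0<r\le2$ and
$\xb=(x,t)$, the measure $\varpi(B(\xb,r))$ is comparable to
\begin{align}
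 &r^d(t+r^2)^{\frac{d-2}2}(1-t+r^2)^{\gamma+\frac12} &&\text{on }\VV_0^{d+1},\label{eq:vol0}\\
 &r^{d+1}(t+r^2)^{\frac{d-1}2}(1-t+r^2)^{\gamma+\frac12}\big(t^2-\|x\|^2+r^2(t+r^2)\big)^\mu
   &&\text{on }\VV^{d+1}.\label{eq:vol}
\end{align}
Moreover, the following statements hold, with $x,x',y,z$ now denoting points of the domain.

\smallskip\noindent
{\rm (I) Localization.} Let $\wh a$ be admissible and $\kappa>0$. Then, for $\sw=\varpi$,
\begin{equation}\label{eq:decay}
 |L_n(\varpi;x,y)|\le\frac{c_\kappa}{\sqrt{V_n(x)V_n(y)}\,\rho_n(x,y)^\kappa},
\end{equation}
and, if $\sd(x,x')\le n^{-1}$,
\begin{equation}\label{eq:Lip}
 |L_n(\varpi;x,y)-L_n(\varpi;x',y)|\le\frac{c_\kappa\, n\,\sd(x,x')}{\sqrt{V_n(x)V_n(y)}\,\rho_n(x,y)^\kappa}.
\end{equation}

\noindent
{\rm (II) Frames.} Let $\sw$ be any doubling weight. Let $\wh a$ be of type {\rm(b)} with
$\wh a(u)^2+\wh a(2u)^2=1$ on $[\frac12,1]$, and put $F_0=1$ and $F_j=L_{2^{j-1}}(\sw;\cdot,\cdot)$ for $j\ge1$.
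Fix a sufficiently small $\delta>0$, and let $\Xi_j$ be any maximal $\delta2^{-j}$-separated set.
Then there is a cubature rule for $\sw$ of degree $2^{j+1}$ with nodes $z\in\Xi_j$ and coefficients
$\Lambda_{z,j}\sim\sw(B(z,\delta2^{-j}))$. The polynomials $\psi_{z,j}=\sqrt{\Lambda_{z,j}}\,F_j(\cdot,z)$
satisfy, for every $f\in L^2(\sw)$,
\begin{equation}\label{eq:frame}
 f=\sum_{j\ge0}\sum_{z\in\Xi_j}\la f,\psi_{z,j}\ra_\sw\,\psi_{z,j},\qquad
 \|f\|_{L^2(\sw)}^2=\sum_{j\ge0}\sum_{z\in\Xi_j}|\la f,\psi_{z,j}\ra_\sw|^2 .
\end{equation}
When $\sw=\varpi$, for every $\kappa>0$,
\begin{equation}\label{eq:needlet}
  |\psi_{z,j}(x)|\le c_\kappa V_{2^j}(x)^{-\frac12}\rho_{2^j}(x,z)^{-\kappa}.
\end{equation}

\noindent
{\rm (III) Approximation.} For $1\le p\le\infty$, $r>0$, $f\in\mathcal X$ and $n\ge1$,
\begin{equation}\label{eq:dirinv}
 E_n(f)\le cK_r(f,n^{-1}),\qquad K_r(f,n^{-1})\le c\,n^{-r}\sum_{k=0}^n(k+1)^{r-1}E_k(f),
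\end{equation}
and
\begin{equation}\label{eq:equiv}
   \omega_r(f,t)\sim K_r(f,t),\qquad 0<t\le\tfrac\pi2 .
\end{equation}
\end{thm}

These are the main results of \cite{X21}. On the solid cone, \eqref{eq:Lip} and the second inequality in
\eqref{eq:dirinv} are stated there only for $\mu=0$, and \eqref{eq:Lip} for $\mu>0$ is left as a
question. For $\mu>0$ the last factor in \eqref{eq:vol} differs from the one printed there; Remark
\ref{rem:apex} shows that the change is necessary.

\subsubsection{Kernels and frames}
In \cite{X21}, and in \cite{Dai} on the sphere, inequalities for polynomials are deduced from
localized kernels. We reverse this order. Any two points of a conic domain lie on a closed curve along which
polynomials become trigonometric polynomials. Bernstein's inequality on these curves
shows that a weighted maximum of a polynomial is controlled by a weighted integral. It
is therefore enough to bound a weighted $L^1$ norm of $L_n(\varpi;x,\cdot)$. Once the addition
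formula is integrated in $y$, all of its geometry disappears and a single integral over $[-1,1]$ remains.

The individual tools have precedents. Restriction to such curves is the usual way of computing the
Dubiner distance \cite{BLW}. Lemma \ref{lem:max} is a maximal inequality in the manner of Peetre
\cite{Pee}, whose polynomial form with doubling weights is due to Dai \cite{Dai}. The summation by parts in Lemma
\ref{lem:1D} is that of \cite{BD,PX1}. The use of the Hahn--Banach theorem for cubature comes from
\cite{MNW}, and the construction of the frame from \cite{NPW}.

\subsubsection{Best approximation}
Part (III) is proved from the addition formula alone. In particular, the general Theorems 3.12 and 3.13 of
\cite{X21} hold without their hypotheses on localization. For \eqref{eq:equiv} we use the
classical factorization of $I-S_\theta$ through $A$, as in \cite{BBP}, and pass from order $2$ to
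order $r$ by a Landau--Kolmogorov inequality of the Kallman--Rota type \cite{KR}. No asymptotics of
Jacobi polynomials are needed.

\subsection{Organization and convention}
Sections \ref{sec:kernel} and \ref{sec:approx} prove (I), (II) and (III) in a general setting.
Section \ref{sec:cone} checks their hypotheses on the two conic domains together. Apart from textbook facts, the only
result that the proof takes for granted is the addition formula of \cite{X20}, stated as Theorem
\ref{thm:add}. The auxiliary results of \cite{X21} that the proof does not need, such as the bounds on
Christoffel functions, are not treated.

The letter $c$ stands for positive constants that do not depend on the degree, the points or the
function, and $a\sim b$ means $c^{-1}a\le b\le ca$.

\section{Highly localized kernels on homogeneous spaces}\label{sec:kernel}

We list three conditions in the first subsection and draw two polynomial inequalities from the first of
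them in the second. The last three subsections treat kernels, cubature and frames.

\subsection{Homogeneous spaces and three conditions}
Let $\sd$ be a distance on $\Omega$ that induces its topology. By the triangle inequality,
$\rho_n(x,z)\le\rho_n(x,y)\rho_n(y,z)$. A doubling weight $\sw$ has an exponent $\sigma>0$ such that
$\sw(B(x,Rr))\le cR^\sigma\sw(B(x,r))$ for $R\ge1$. Consequently
\begin{equation}\label{eq:doubling}
  V_n(x)\le c\,\rho_n(x,y)^\sigma V_n(y),\qquad
  \int_\Omega\rho_n(x,y)^{-\sigma-1}\dd\sw(y)\le c\,V_n(x).
\end{equation}
The first inequality follows from $B(x,n^{-1})\subset B(y,n^{-1}\rho_n(x,y))$, and the second by summing over dyadic
annuli.

For $\alpha,\beta\ge-\frac12$, let $w_{\alpha,\beta}$ be the probability measure on $[-1,1]$
proportional to $(1-t)^\alpha(1+t)^\beta\dd t$. With $p_k$ its orthonormal polynomials, put
$Z_k^{(\alpha,\beta)}(t)=p_k(1)p_k(t)$. We need two standard facts \cite[(4.1.1), (4.3.3), (4.5.3)]{Sz}:
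\begin{gather}
 \int\big(Z_k^{(\alpha,\beta)}\big)^2\dd w_{\alpha,\beta}=Z_k^{(\alpha,\beta)}(1)\sim(k+1)^{2\alpha+1},
   \label{eq:Znorm}\\
 \sum_{k=0}^mZ_k^{(\alpha,\beta)}=\frac{\lambda+1}{2m+\lambda+1}\,Z_m^{(\alpha+1,\beta)},\qquad
   \lambda=\alpha+\beta+1.\label{eq:CD}
\end{gather}

The three conditions concern the curves in $\Omega$, the addition formula for a probability measure $\varpi$ with
support $\Omega$, and the relation of that formula to $\sd$.
\begin{enumerate}
\item[\textbf{(C)}] For $x,y\in\Omega$ there is a curve $\phi:\RR\to\Omega$, whose coordinates are
trigonometric polynomials of degree at most $2$, such that $\phi(0)=x$, $\phi(\sd(x,y))=y$ and
$\sd(x,\phi(s))\le|s|$ for all $s$.
\item[\textbf{(A)}] There are $\alpha\ge\beta\ge-\frac12$, a probability measure $\tau$ and a measurable
function $\xi(x,y;u)\in[-1,1]$ such that, for all $k$,
\[
  P_k(\varpi;x,y)=TZ_k^{(\alpha,\beta)}(x,y),\qquad\text{where}\quad
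  Tg(x,y):=\int g\big(\xi(x,y;u)\big)\dd\tau(u).
\]
\item[\textbf{(S)}] In (A), $\sd(x,y)\le\arccos\xi(x,y;u)$ for all $x,y,u$.
\end{enumerate}
Condition (A) implies
\begin{equation}\label{eq:mean}
   \int_\Omega Tg(x,y)\dd\varpi(y)=\int_{-1}^1g\dd w_{\alpha,\beta},\qquad g\in C[-1,1],\ x\in\Omega.
\end{equation}
Indeed, both sides equal $\delta_{k,0}$ for $g=Z_k^{(\alpha,\beta)}$, and polynomials are dense in $C[-1,1]$.

\subsection{Two inequalities for polynomials}
Only (C) is assumed in this subsection, and $n\ge1$.

\begin{lem}\label{lem:osc}
Let $\kappa\ge0$ and $x\in\Omega$. If $f\in\Pi_n$ satisfies $|f(z)|\le M\rho_n(x,z)^\kappa$ for all
$z\in\Omega$, then
\[
   |f(y)-f(x)|\le c_\kappa M\,n\,\sd(x,y)\,\rho_n(x,y)^\kappa,\qquad y\in\Omega.
\]
\end{lem}

\begin{proof}
With $\phi$ from (C), $g=f\circ\phi$ is a trigonometric polynomial of degree at most $2n$, and
$|g(s)|\le M(1+n|s|)^\kappa$. The normalized Dirichlet kernel
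\[
   D(s)=\frac{\sin(n+\frac12)s}{(2n+1)\sin\frac s2}
\]
has degree $n$ and satisfies $D(0)=1$, $|D|\le1$, and $(1+n|s|)|D(s)|\le3$ for $|s|\le\pi$. Let
$q=\lceil\kappa\rceil$. Then $D^qg$ has degree at most $(q+2)n$ and is bounded by $3^qM$. Bernstein's
inequality, applied to $D^q$ and to $D^qg$, gives
\begin{align*}
 |g(s)-g(0)|&\le|g(s)|\,|1-D^q(s)|+|(D^qg)(s)-(D^qg)(0)|\\
   &\le Mn|s|\big(q(1+n|s|)^\kappa+(q+2)3^q\big).
\end{align*}
Take $s=\sd(x,y)$.
\end{proof}

\begin{lem}\label{lem:max}
Let $\sw$ be a doubling weight and $\kappa\in\RR$. For $f\in\Pi_n$ and $x\in\Omega$,
\[
  \max_{y\in\Omega}|f(y)|\rho_n(x,y)^\kappa\le
  \frac{c_\kappa}{V_n(x)}\int_\Omega|f(y)|\,\rho_n(x,y)^{\kappa+\sigma}\dd\sw(y).
\]
\end{lem}

\begin{proof}
Let the maximum be attained at $y_0$. Then, for every $z$,
\[
  |f(z)|\le|f(y_0)|\Big(\frac{\rho_n(x,y_0)}{\rho_n(x,z)}\Big)^{\kappa}\le|f(y_0)|\,\rho_n(y_0,z)^{|\kappa|}.
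\]
By Lemma \ref{lem:osc} there is $\delta\in(0,1)$, depending only on $\kappa$, such that
$|f|\ge\frac12|f(y_0)|$ on $B=B(y_0,\delta/n)$. On this ball $\rho_n(x,\cdot)\sim\rho_n(x,y_0)$.
Moreover, $\sw(B)\ge cV_n(x)\rho_n(x,y_0)^{-\sigma}$ by doubling and \eqref{eq:doubling}. Hence the integral
over $B$ alone is at least $cV_n(x)|f(y_0)|\rho_n(x,y_0)^\kappa$.
\end{proof}

Since $\rho_{2n}\sim\rho_n$ and $V_{2n}\sim V_n$, both lemmas remain true for $f\in\Pi_{2n}$.

\subsection{Highly localized kernels}
The estimate that we need in one variable is an integral one, and Parseval's identity suffices for it.

\begin{lem}\label{lem:1D}
Let $\eta\in C^\infty[0,\infty)$ be constant on $[0,\frac12]$ and vanish on $[2,\infty)$. Put
$G_n=\sum_k\eta(k/n)Z_k^{(\alpha,\beta)}$. Then, for $\kappa\ge0$ and $n\ge1$,
\[
   \int_{-1}^1|G_n(t)|\,(1+n\arccos t)^\kappa\dd w_{\alpha,\beta}(t)\le c,
\]
where $c$ depends only on $\alpha,\beta,\kappa$ and on bounds for $\eta$ and finitely many of its derivatives.
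\end{lem}

\begin{proof}
Fix an integer $\ell>\kappa+\alpha+1$. We may assume $n\ge4\ell$. Summation by parts with
\eqref{eq:CD}, repeated $j$ times, gives
\[
   G_n=n^{-2j}\sum_{k\ge0}\eta_j(k/n)\,Z_k^{(\alpha+j,\beta)},
\]
where $\eta_0=\eta$ and
\[
   \eta_{j+1}(u)=(\lambda+j+1)\,\frac{n\big(\eta_j(u)-\eta_j(u+\frac1n)\big)}{2u+(\lambda+j+1)/n}.
\]
For $1\le j\le\ell$, the function $\eta_j$ is supported in $[\frac12-\frac jn,2]\subset[\frac14,2]$, where
the denominator is at least $\frac12$. By induction, $\eta_j$ and each of its derivatives are bounded
independently of $n$. Write $t=\cos\theta$, so that
$\mathrm{d}w_{\alpha+j,\beta}\sim\theta^{2j}\dd w_{\alpha,\beta}$. Parseval's identity in $L^2(w_{\alpha+j,\beta})$ and
\eqref{eq:Znorm} give
\[
  \int G_n^2\,(n\theta)^{2j}\dd w_{\alpha,\beta}\le c\,n^{2j}n^{-4j}\sum_{k\le2n}(k+1)^{2\alpha+2j+1}
  \le c\,n^{2\alpha+2}.
\]
The cases $j=0$ and $j=\ell$ show that $\int G_n^2(1+n\theta)^{2\ell}\dd w_{\alpha,\beta}\le cn^{2\alpha+2}$. On the other hand,
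\[
  \int(1+n\theta)^{2\kappa-2\ell}\dd w_{\alpha,\beta}\le
  c\int_0^\infty\frac{\theta^{2\alpha+1}\dd\theta}{(1+n\theta)^{2\ell-2\kappa}}\le c\,n^{-2\alpha-2}.
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{thm}\label{thm:kernel}
If $\varpi$ is doubling and {\rm(C)}, {\rm(A)}, {\rm(S)} hold, then \eqref{eq:decay} and \eqref{eq:Lip} hold.
\end{thm}

\begin{proof}
Write $L_n=L_n(\varpi;\cdot,\cdot)$ and take $\eta=\wh a$ in Lemma \ref{lem:1D}. By (A), $L_n=TG_n$.
By (S),
\[
  |L_n(x,y)|\,\rho_n(x,y)^{\kappa+\sigma}\le Tg(x,y),\qquad g(t)=|G_n(t)|(1+n\arccos t)^{\kappa+\sigma}.
\]
By \eqref{eq:mean} and Lemma \ref{lem:1D}, the integral of the left side against $\mathrm{d}\varpi(y)$ is
at most $c$. Lemma \ref{lem:max}, applied to $L_n(x,\cdot)\in\Pi_{2n}$, now gives
\[
   |L_n(x,y)|\le c\,V_n(x)^{-1}\rho_n(x,y)^{-\kappa}.
\]
By symmetry this also holds with $V_n(y)$ in place of $V_n(x)$. The geometric mean of the two bounds is
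\eqref{eq:decay}.

For fixed $x$ and $y$, the second of these bounds shows that
\[
  |L_n(z,y)|\le M\rho_n(x,z)^\kappa\quad\text{for all }z,\qquad M=c\,V_n(y)^{-1}\rho_n(x,y)^{-\kappa}.
\]
By Lemma \ref{lem:osc}, $|L_n(x,y)-L_n(x',y)|\le cMn\,\sd(x,x')$ when $\sd(x,x')\le n^{-1}$. Finally,
$V_n(y)^{-1}\le c\rho_n(x,y)^{\sigma/2}(V_n(x)V_n(y))^{-1/2}$ by \eqref{eq:doubling}. Since $\kappa$ is
arbitrary, \eqref{eq:Lip} follows.
\end{proof}

\subsection{Positive cubature rules}
The next argument bounds the coefficients from above and from below at the same time.

\begin{thm}\label{thm:cub}
Assume {\rm(C)}, and let $\sw$ be a doubling weight. There is $\delta_0\in(0,1)$ with the following property.
If $0<\delta\le\delta_0$ and $\Xi$ is maximal $\frac\delta n$-separated, then there are numbers
$\Lambda_z\sim\sw(B(z,\frac\delta n))$ such that
\[
   \int_\Omega f\dd\sw=\sum_{z\in\Xi}\Lambda_zf(z),\qquad f\in\Pi_n .
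\]
\end{thm}

\begin{proof}
Let $f\in\Pi_n$ and $f^*(x)=\max_y|f(y)|\rho_n(x,y)^{-3\sigma-1}$. By Lemma \ref{lem:max} and the
first part of \eqref{eq:doubling},
\[
   f^*(x)\le c\int_\Omega\frac{|f(y)|}{V_n(y)}\,\rho_n(x,y)^{-\sigma-1}\dd\sw(y).
\]
The second part of \eqref{eq:doubling} then gives $\int f^*\dd\sw\le c\int|f|\dd\sw$.

Partition $\Omega$ into cells $C_z$, $z\in\Xi$, by assigning each point to a nearest node, with ties
broken in a fixed order. Then $B(z,\frac\delta{2n})\subset C_z\subset B(z,\frac{2\delta}n)$, so
$\sw(C_z)\sim\sw(B(z,\frac\delta n))$. For $x\in C_z$, Lemma \ref{lem:osc} gives
$|f(x)-f(z)|\le c\delta f^*(x)$. Put
\[
   e(f)=\sum_{z\in\Xi}\int_{C_z}|f(x)-f(z)|\dd\sw(x),\qquad N(f)=\sum_{z\in\Xi}\sw(C_z)|f(z)|.
\]
We obtain $e(f)\le c_0\delta\int|f|\dd\sw\le c_0\delta\,(N(f)+e(f))$. If $c_0\delta\le\frac13$, it follows that
\[
   \Big|\int_\Omega f\dd\sw-\sum_{z\in\Xi}\sw(C_z)f(z)\Big|\le e(f)\le\tfrac12N(f).
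\]
Thus the expression inside the absolute value depends only on $f|_\Xi$. It is a linear functional of
norm at most $\frac12$ on a subspace of $\ell^1(\Xi)$ with the weights $\sw(C_z)$. By the Hahn--Banach theorem
it equals $\sum_z\epsilon_z\sw(C_z)f(z)$ with $|\epsilon_z|\le\frac12$. Take $\Lambda_z=(1+\epsilon_z)\sw(C_z)$.
\end{proof}

\subsection{Tight polynomial frames}

\begin{thm}\label{thm:frame}
Assume {\rm(C)}. Then part {\rm(II)} of Theorem \ref{thm:main} holds up to and including \eqref{eq:frame}.
If $\sw=\varpi$ satisfies \eqref{eq:decay}, then \eqref{eq:needlet} holds as well.
\end{thm}

\begin{proof}
For $\delta\le\delta_0/2$, Theorem \ref{thm:cub} with $n=2^{j+1}$ provides the $\Lambda_{z,j}$. Let $F_j$ also
denote the operator on $L^2(\sw)$ with kernel $F_j$. Then
$\la f,\psi_{z,j}\ra_\sw=\sqrt{\Lambda_{z,j}}\,F_jf(z)$. Since $F_j(x,\cdot)\,F_jf\in\Pi_{2^{j+1}}$, the cubature rule gives
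\[
   \sum_{z\in\Xi_j}\la f,\psi_{z,j}\ra_\sw\,\psi_{z,j}(x)=\int_\Omega F_j(x,z)\,F_jf(z)\dd\sw(z)=F_j^2f(x).
\]
Now $F_0=\proj_0$, and $\sum_{j\ge1}\wh a(k/2^{j-1})^2=1$ for $k\ge1$. Hence $\sum_jF_j^2f=f$ in
$L^2(\sw)$. This is the first identity in \eqref{eq:frame}, and its inner product with $f$ is the second.
The bound \eqref{eq:needlet} follows from \eqref{eq:decay} and $\Lambda_{z,j}\le cV_{2^j}(z)$; it is trivial
for $j=0$.
\end{proof}

\begin{rem}
Theorems \ref{thm:cub} and \ref{thm:frame} use (C) only through Lemma \ref{lem:osc}, and only for small $n\,\sd(x,y)$.
In a localizable homogeneous space, as defined in \cite{X21}, that case of the lemma follows from
\eqref{eq:Lip} and \eqref{eq:doubling} by writing
$f(x)-f(y)=\int(L_n(\varpi;x,z)-L_n(\varpi;y,z))f(z)\dd\varpi(z)$, with $\wh a$ of type (a). So the general frame theorem
\cite[Theorem 2.20]{X21} is also covered, without its hypothesis on fast decaying polynomials.
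\end{rem}

\section{Polynomial approximation via the addition formula}\label{sec:approx}

No distance is needed in this section. We state the characterization first, prepare
inequalities for $A$ and for $S_\theta$ in the next two subsections, and give the proof in the last one.

\subsection{Characterization of best approximation}
Define $A$, $S_\theta$, $K_r$ and $\omega_r$ as in the introduction, with the parameters $\alpha,\beta$ of (A) and
$\lambda=\alpha+\beta+1$.

\begin{thm}\label{thm:approx}
If {\rm(A)} holds, then \eqref{eq:dirinv} and \eqref{eq:equiv} hold for $1\le p\le\infty$ and $r>0$.
\end{thm}

Everything will come from the following bound. A polynomial $g$ of one variable can be written as
$g=\sum_km_kZ_k^{(\alpha,\beta)}$ with $m_k=\int gR_k\dd w_{\alpha,\beta}$. The operator $M_g$ with multiplier $m_k$ has
the symmetric kernel $Tg$. Since $|Tg|\le T|g|$, Schur's test and \eqref{eq:mean} give
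\begin{equation}\label{eq:Young}
   \|M_gf\|\le\|f\|\int_{-1}^1|g|\dd w_{\alpha,\beta},\qquad f\in\mathcal X.
\end{equation}

\subsection{Bernstein and Jackson inequalities}
Fix $\wh a$ of type (a). Let $L_n$ be the operator with multiplier $\wh a(k/n)$, and let $L_0=\proj_0$. By
\eqref{eq:Young} and Lemma \ref{lem:1D}, these operators are uniformly bounded on $\mathcal X$. Moreover,
$L_nf\in\Pi_{2n}$ and $f-L_nf\perp\Pi_n$. Since $L_n$ is the identity on $\Pi_n$, we have $L_nf\to f$ in $\mathcal X$. As $L_n$ commutes
with $A^{r/2}$, \emph{the infimum defining $K_r$ may be restricted to polynomials $g$.}

\begin{lem}\label{lem:BJ}
Let $r>0$ and $n\ge0$, and let $g$ be a polynomial. Then
\begin{align}
  \|A^{r/2}g\|&\le c\,n^r\|g\| &&\text{if } g\in\Pi_n,\label{eq:Bern}\\
  \|g\|&\le c\,(n+1)^{-r}\|A^{r/2}g\| &&\text{if } g\perp\Pi_n,\label{eq:Fav}\\
  \|g-L_ng\|&\le c\,(n+1)^{-r}\|A^{r/2}g\| &&\text{in general}.\label{eq:Jack}
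\end{align}
\end{lem}

\begin{proof}
The function $b(u)=\wh a(u)-\wh a(2u)$ is supported in $[\frac12,2]$, and $\sum_{j\ge0}b(k/2^j)=1$ for
$k\ge1$. For $s=\pm r$ and $N=2^j$, let $Q_{j,s}$ have the multiplier
\[
   b(k/N)\big(k(k+\lambda)\big)^{s/2}=N^s\eta(k/N),\qquad \eta(u)=b(u)\big(u(u+\lambda/N)\big)^{s/2}.
\]
The derivatives of $\eta$ are bounded independently of $N$. Hence $\|Q_{j,s}\|\le c2^{js}$ by
\eqref{eq:Young} and Lemma \ref{lem:1D}. In the first two cases we have, respectively,
\[
   A^{r/2}g=\sum_{2^j<2n}Q_{j,r}\,g,\qquad\qquad g=\sum_{2^{j+1}>n+1}Q_{j,-r}A^{r/2}g,
\]
and we sum the geometric series. For \eqref{eq:Jack}, apply \eqref{eq:Fav} to $g-L_ng$.
\end{proof}

\begin{rem}
Nothing changes if the eigenvalues of $A$ are replaced by $\nu_0k(k+\nu)$ with $\nu_0>0$ and $\nu\ge0$. Indeed,
the multipliers $((k+\nu)/(k+\lambda))^{\pm r/2}-1$, $k\ge1$, have dyadic pieces of norm $O(2^{-j})$ by the same
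argument, so the two $K$-functionals are equivalent.
\end{rem}

\subsection{The translation operator}
Apply \eqref{eq:Young} to nonnegative polynomials $g$ of unit integral that concentrate at $\cos\theta$, for
instance to suitable multiples of $(4-(t-\cos\theta)^2)^N$ with $N\to\infty$. Their multipliers tend to $R_k(\cos\theta)$, so
$\|S_\theta f\|\le\|f\|$ for every polynomial $f$. Thus $S_\theta$ extends to a contraction of $\mathcal X$. For
$s>0$ we have $\sum_j|\binom sj|<\infty$. Hence the operators
$(I-S_\theta)^s=\sum_j\binom sj(-S_\theta)^j$ are bounded uniformly in $\theta$.

With $m(v)=(\sin\frac v2)^{2\alpha+1}(\cos\frac v2)^{2\beta+1}$, the function $y(v)=R_k(\cos v)$ satisfies Jacobi's
differential equation $(my')'=-k(k+\lambda)my$, with $y(0)=1$ and $y'(0)=0$. Integrating twice, we obtain on polynomials, for
$0<\theta\le\frac\pi2$,
\begin{equation}\label{eq:factor}
   I-S_\theta=h(\theta)AB_\theta,
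\end{equation}
where
\[
  h(\theta)=\int_0^\theta\!\!\int_0^u\frac{m(v)}{m(u)}\dd v\dd u\sim\theta^2,\qquad
  B_\theta=\frac1{h(\theta)}\int_0^\theta\!\!\int_0^u\frac{m(v)}{m(u)}\,S_v\dd v\dd u .
\]
Note that $B_\theta$ is an average of the contractions $S_v$, $0<v\le\theta$.

\begin{lem}\label{lem:low}
There is $\ve\in(0,1)$ such that, for $r>0$, $g\in\Pi_n$ and $0<\theta\le\frac\pi2$ with $n\theta\le\ve$,
\[
   \|(I-S_\theta)^{r/2}g\|\sim\theta^r\|A^{r/2}g\|.
\]
\end{lem}

\begin{proof}
By \eqref{eq:factor} and \eqref{eq:Bern}, the norm of $I-S_v$ on $\Pi_n$ is at most $c(nv)^2$. Hence the norm of
$I-B_\theta$ on $\Pi_n$ is at most $c\ve^2\le\frac12$ when $\ve$ is small. By the binomial series, both
$B_\theta^{r/2}$ and $B_\theta^{-r/2}$ are uniformly bounded on $\Pi_n$. It remains to note that
$(I-S_\theta)^{r/2}=h(\theta)^{r/2}B_\theta^{r/2}A^{r/2}$ on $\Pi_n$, as both sides have the same multiplier.
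\end{proof}

The last lemma is the Landau--Kolmogorov inequality mentioned in the introduction.

\begin{lem}\label{lem:LK}
Let $S$ be a contraction of a Banach space and $H=I-S$. For integers $m\ge1$ and for $\epsilon>0$,
\[
   \|Hg\|\le2^{m+1}\epsilon\,\|g\|+\epsilon^{-m}\|H^{m+1}g\|.
\]
\end{lem}

\begin{proof}
The operator $J=\epsilon(\epsilon I+H)^{-1}=\epsilon\sum_{j\ge0}(1+\epsilon)^{-j-1}S^j$ is a contraction. So
$U=I-J=\epsilon^{-1}HJ$ has norm at most $2$. Multiplying $I=U^m+J\sum_{j=0}^{m-1}U^j$ by $H$ gives
$H=\epsilon^{-m}J^mH^{m+1}+\epsilon\sum_{j=1}^mU^j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:approx}}
\emph{The direct estimate.} For a polynomial $g$, \eqref{eq:Jack} gives
\[
  E_n(f)\le\|f-g\|+\|g-L_{\lfloor n/2\rfloor}g\|\le\|f-g\|+cn^{-r}\|A^{r/2}g\|.
\]
Take the infimum over $g$.

\smallskip\noindent
\emph{The inverse estimate.} Let $2^m\le n<2^{m+1}$. Let $g_j$ be a best approximation to $f$ from
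$\Pi_{2^j-1}$, and let $e_j=\|f-g_j\|$. Since $A^{r/2}g_0=0$, \eqref{eq:Bern} gives
\[
  K_r(f,n^{-1})\le e_m+n^{-r}\sum_{j=1}^m\|A^{r/2}(g_j-g_{j-1})\|\le c\,n^{-r}\sum_{j=0}^m2^{jr}e_j .
\]
By monotonicity of $E_k(f)$, we have $2^{jr}e_j\le c\sum_{2^{j-1}<k+1\le2^j}(k+1)^{r-1}E_k(f)$. This proves
\eqref{eq:dirinv}.

\smallskip\noindent
\emph{The bound $\omega_r\le cK_r$.} Let $0<\theta\le t\le\frac\pi2$ and $n=\lfloor\ve/(2\theta)\rfloor$. Split a
polynomial $g$ as $L_ng+(g-L_ng)$. Lemma \ref{lem:low} for the first part and \eqref{eq:Jack} for the second give
$\|(I-S_\theta)^{r/2}g\|\le c\,\theta^r\|A^{r/2}g\|$. Hence
$\omega_r(f,t)\le c\|f-g\|+ct^r\|A^{r/2}g\|$, and we take the infimum over $g$.

\smallskip\noindent
\emph{The bound $K_r\le c\,\omega_r$.} Both sides are continuous in $f$, so we may assume that $f$ is a polynomial. Let
$n=\lceil1/t\rceil$ and $g=f-L_nf$. Then
\[
   K_r(f,t)\le\|g\|+t^r\|A^{r/2}L_nf\|.
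\]
Put $\theta=\ve/(2n)$, so that $\theta\le t$ and $\theta\sim t$. By Lemma \ref{lem:low}, the last term is at most
$c\|L_n(I-S_\theta)^{r/2}f\|\le c\,\omega_r(f,t)$.

It remains to bound $\|g\|$. Since $B_t$ is an average of the $S_v$, we have $\|g-B_tg\|\le\omega_2(g,t)$. Since
$B_tg\perp\Pi_n$, \eqref{eq:Fav} and \eqref{eq:factor} give
$\|B_tg\|\le ct^2\|AB_tg\|\le c\|(I-S_t)g\|$. Together,
\[
   \|g\|\le c_1\,\omega_2(g,t).
\]
Fix an integer $m\ge r/2$. Since $(I-S_v)^{m+1-r/2}$ is uniformly bounded, Lemma \ref{lem:LK} with $S=S_v$ yields
\[
   \|g\|\le c_12^{m+1}\epsilon\,\|g\|+c\,\epsilon^{-m}\omega_r(g,t).
\]
Choose $\epsilon$ so that $c_12^{m+1}\epsilon=\frac12$. Then
$\|g\|\le c\,\omega_r(g,t)\le c\,\omega_r(f,t)$, because $I-L_n$ is uniformly bounded and commutes with $S_v$.
This proves \eqref{eq:equiv}. \qed

\section{Homogeneous spaces on conic domains}\label{sec:cone}

Let $\Omega$ now be $\VV_0^{d+1}$ or $\VV^{d+1}$. The three subsections verify, in turn, condition (C), the doubling
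property, and conditions (A) and (S).

\subsection{Distance and curves}
Write $\xb=(tx',t)$ with $\|x'\|=1$ on the surface and $\|x'\|\le1$ on the solid cone; at the apex any such $x'$ will do. Put
\[
   t=\sin^2\theta,\quad 0\le\theta\le\tfrac\pi2,\qquad X=\big(x',\sqrt{1-\|x'\|^2}\big)\in\Sph^d .
\]
Define $\vartheta$ and $Y$ in the same way for $\yb=(sy',s)$, and let $\psi\in[0,\pi]$ be the angle between $X$ and $Y$. Then
\eqref{eq:dist} becomes the spherical law of cosines
\begin{equation}\label{eq:cos}
   \cos\sd(\xb,\yb)=\sin\theta\sin\vartheta\cos\tfrac\psi2+\cos\theta\cos\vartheta .
\end{equation}
The quadratic map in the next proof reverses the lifting to $\Sph^2$ that is used in \cite{X21} for $d=2$.

\begin{prop}\label{prop:curve}
The function $\sd$ is a distance that induces the topology of $\Omega$, and {\rm(C)} holds.
\end{prop}

\begin{proof}
Clearly $\sd$ is continuous and symmetric, and by \eqref{eq:cos} it vanishes exactly on the diagonal. Given three
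points, the three half-angles $\psi_{ij}/2$ lie in $[0,\frac\pi2]$ and obey the triangle inequalities. They are therefore the
mutual distances of three points $e_1,e_2,e_3\in\Sph^2$. By \eqref{eq:cos}, the values of $\sd$ are the geodesic distances between the points
$(e_i\sin\theta_i,\cos\theta_i)\in\Sph^3$. This gives the triangle inequality. The statement on the topology follows by compactness.

To prove (C), choose a two-dimensional subspace of $\RR^{d+1}$ containing $X$ and $Y$. For the surface, choose it
inside $\RR^d\times\{0\}$, which is possible since $d\ge2$. Identify it isometrically with $\CC$ so that $X=1$ and
$Y=e^{i\psi}$. Let $\operatorname{pr}:\RR^{d+1}\to\RR^d$ delete the last coordinate. The quadratic map
\[
   \Phi(z,h)=\big(\operatorname{pr}(z^2),|z|^2\big),\qquad (z,h)\in\Sph^2\subset\CC\times\RR,
\]
takes values in $\Omega$. It sends $a=(\sin\theta,\cos\theta)$ to $\xb$ and
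$b=(e^{i\psi/2}\sin\vartheta,\cos\vartheta)$ to $\yb$. By \eqref{eq:cos}, $\la a,b\ra=\cos\sd(\xb,\yb)$.

Let $(y,s)=\Phi(z,h)$ be any point of the image. The vector $(y,\sqrt{s^2-\|y\|^2})$ is $z^2$ with its last coordinate
replaced by its absolute value. This change cannot decrease the inner product with $X$, whose last coordinate is nonnegative.
Since $|z|^2+\operatorname{Re}z^2=2(\operatorname{Re}z)^2$, \eqref{eq:dist} gives
\[
   \cos\sd\big(\xb,\Phi(z,h)\big)\ge|\operatorname{Re}z|\sin\theta+|h|\cos\theta\ge\la a,(z,h)\ra .
\]
Hence the image under $\Phi$ of a unit speed great circle that starts at $a$ and heads toward $b$ has all the properties required in (C).
\end{proof}

\subsection{The doubling property}

\begin{prop}\label{prop:vol}
The estimates \eqref{eq:vol0} and \eqref{eq:vol} hold, and $\varpi$ is doubling.
\end{prop}

\begin{proof}
By \eqref{eq:cos},
$\sin^2\frac{\sd(\xb,\yb)}2=\sin^2\frac{\theta-\vartheta}2+\sin\theta\sin\vartheta\sin^2\frac\psi4$. Since
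$|\sqrt{\sin\theta\sin\vartheta}-\sin\theta|\le|\theta-\vartheta|$ and $\psi\le\pi$, it follows that
\[
   \sd(\xb,\yb)\sim|\theta-\vartheta|+\psi\sin\theta .
\]
So $B(\xb,r)$ lies between two boxes $\{|\theta-\vartheta|<cr\}\times\{\psi\sin\theta<cr\}$. The second factor is a
spherical cap about $X$ whose radius is comparable to $\varrho=r/\sqrt{t+r^2}$.

In the coordinates $(\vartheta,Y)$, the measure $\varpi$ is a constant times the product of
\[
   (\sin\vartheta)^{2q+1}(\cos\vartheta)^{2\gamma+1}\dd\vartheta
\]
and a measure in $Y$. For the surface, $q=d-2$ and the second measure is the area on $\Sph^{d-1}$. For the solid cone,
$q=2\mu+d-1$ and it is $Y_{d+1}^{2\mu}$ times the area on the upper half of $\Sph^d$. All the exponents are nonnegative.
On the interval or the cap, each of $\sin\vartheta$, $\cos\vartheta$, $Y_{d+1}$ is at most its value at the center plus the radius, and it is
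comparable to this bound on a fixed proportion of the set. Thus the interval has measure comparable to
\[
   r\,(t+r^2)^{q+\frac12}(1-t+r^2)^{\gamma+\frac12}.
\]
The cap has measure comparable to $\varrho^{d-1}$ for the surface and to $\varrho^d(1-\|x'\|^2+\varrho^2)^\mu$ for the solid cone.
Multiplying, and using
\[
  (t+r^2)^2\big(1-\|x'\|^2+\varrho^2\big)\sim t^2-\|x\|^2+r^2(t+r^2),
\]
we obtain \eqref{eq:vol0} and \eqref{eq:vol}. These expressions change by a bounded factor when $r$ is doubled, and
$B(\xb,r)=\Omega$ for $r\ge2$.
\end{proof}

\begin{rem}\label{rem:apex}
In the arXiv text of \cite{X21}, the last factor of \eqref{eq:vol} appears as $(t^2-\|x\|^2+r^2)^\mu$, both in the measure of
balls and in the explicit forms of \eqref{eq:decay} and \eqref{eq:needlet}. The two factors are comparable if
$\mu=0$ or if $t$ stays away from $0$. For $\mu>0$ the printed factor cannot be used at the apex $\mathbf 0$. To see this, let
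$\wh a$ be of type (a). The marginal of $\varpi$ in $t$ is proportional to $t^{2\mu+d-1}(1-t)^\gamma\dd t$. Testing with polynomials in
$t$ alone, we get
\[
  L_n(\varpi;\mathbf 0,\mathbf 0)\ge\max_{0\ne f\in\Pi_n}\frac{f(\mathbf 0)^2}{\int f^2\dd\varpi}
  \ge\sum_{k=0}^nZ_k^{(2\mu+d-1,\gamma)}(1)\sim n^{4\mu+2d}.
\]
This matches \eqref{eq:vol} and \eqref{eq:decay}, whereas the printed factor would give the upper bound $cn^{2\mu+2d}$.
The formulation by measures of balls, which is the definition of a highly localized kernel in \cite{X21}, is not affected.
\end{rem}

\subsection{The addition formula and the proof of Theorem \ref{thm:main}}
For $a>0$, let $\tau_a$ be the probability measure on $[-1,1]$ proportional to $(1-v^2)^{a-1}\dd v$. Let $\tau_0$ have mass
$\frac12$ at each of $\pm1$. Put
\[
 \zeta=v_1\sqrt{\tfrac12\Big(ts+\la x,y\ra+u\sqrt{t^2-\|x\|^2}\sqrt{s^2-\|y\|^2}\Big)}+v_2\sqrt{1-t}\sqrt{1-s}.
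\]
On the surface, $\zeta$ does not depend on $u$. The following formula is proved in \cite[Section 4 and Theorem 8.2]{X20}. It is written
there with the Gegenbauer polynomial
$\frac{2k+\lambda}\lambda C_{2k}^\lambda(\zeta)=Z_k^{(\lambda-\frac12,-\frac12)}(2\zeta^2-1)$.

\begin{thm}[Xu]\label{thm:add}
For $d\ge2$, $\gamma\ge-\frac12$, $\mu\ge0$ and all $k\ge0$,
\[
   P_k(\varpi;\xb,\yb)=\int Z_k^{(\lambda-\frac12,-\frac12)}(2\zeta^2-1)\dd\tau .
\]
Here $\mathrm{d}\tau=\mathrm{d}\tau_{\frac{d-2}2}(v_1)\dd\tau_{\gamma+\frac12}(v_2)$ on $\VV_0^{d+1}$, and
$\mathrm{d}\tau=\mathrm{d}\tau_\mu(u)\dd\tau_{\mu+\frac{d-1}2}(v_1)\dd\tau_{\gamma+\frac12}(v_2)$ on $\VV^{d+1}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:curve} and \ref{prop:vol} give the statements on $\sd$ and $\varpi$, together with (C). Theorem
\ref{thm:add} is (A), with $\xi=2\zeta^2-1$ and $(\alpha,\beta)=(\lambda-\frac12,-\frac12)$. Comparing $\zeta$ with
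\eqref{eq:dist}, we see that $|\zeta|\le\cos\sd(\xb,\yb)$. Hence $\arccos\xi\ge2\,\sd(\xb,\yb)$, which gives (S). Parts
(I), (II) and (III) now follow from Theorems \ref{thm:kernel}, \ref{thm:frame} and \ref{thm:approx}, respectively.
\end{proof}

\end{document}
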